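\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\e{\mathrm e}
\def\rd{\,\mathrm d}
\def\Om{\Omega}
\def\om{\omega}
\def\pa{\partial}
\def\la{\lambda}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\vp{\varphi}

\title{\bf Insensitizing Controls and Null Controllability of Cascade
Diffusion-Advection Systems with Disjoint Control and Coupling Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study J.-L. Lions' insensitizing control problem for parabolic equations in
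the case where the control region and the observation region are disjoint. We
first prove that insensitizing controls exist in any time, however small the
control region is, if the observation region has an analytic edge which can be
reached from it. This covers all polyhedra, as well as a family of smooth
regions which is dense in the $C^\infty$ topology. The same estimate gives null
controllability of cascade systems by one control, with no geometric control
condition. The proof changes the spectral parameter so as to obtain an elliptic
equation, whose solution is then continued around the edge. Finally, we show
that the answer for general regions is negative: for concentric balls with a
Baire generic ratio of radii, some smooth sources cannot be insensitized.

\medskip\noindent{\bf Keywords}\quad insensitizing control, null
controllability, cascade system, unique continuation, Goursat problem
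\end{abstract}

\section{Introduction}

Throughout, $\Om$ is a bounded domain of $\R^d$ with $C^\infty$ boundary,
$T>0$ and $Q:=\Om\times(0,T)$. By a diffusion-advection operator we mean
\begin{equation}\label{eq-A}
\cA u:=-\operatorname{div}(a(x)\nabla u)+B(x)\cdot\nabla u+c(x)u,
\qquad\mathcal D(\cA)=H^2(\Om)\cap H_0^1(\Om),
\end{equation}
where the coefficients are real and belong to $C^\infty(\overline\Om)$, and the
matrix $a$ is symmetric and positive definite on $\overline\Om$. All evolution
equations below carry the homogeneous Dirichlet condition. Given nonempty open
sets $\om,\cO\subset\Om$, consider
\begin{equation}\label{eq-y}
\begin{cases}
\pa_ty+\cA y=\xi+\chi_\om h & \mbox{in }Q,\\
y=\gamma\,p_0 & \mbox{in }\Om\times\{0\}.
\end{cases}
\end{equation}
Here $\chi_\om$ is the indicator function of $\om$, the source $\xi$ is known,
and $\gamma\,p_0$ is a small unknown error in the initial value. Following
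Lions \cite{L90}, we say that $h\in L^2(\om\times(0,T))$ \emph{insensitizes}
$\xi$ if
\begin{equation}\label{eq-ins}
\frac{\mathrm d}{\mathrm d\gamma}\Big|_{\gamma=0}
\int_0^T\!\!\int_\cO y^2\rd x\rd t=0\qquad\mbox{for all }p_0\in L^2(\Om).
\end{equation}

When $\om\cap\cO\ne\emptyset$, the problem is well understood. Bodart and Fabre
\cite{BF95} achieved \eqref{eq-ins} up to an arbitrarily small error, and de
Teresa \cite{T00} achieved it exactly for sources which decay like $\e^{-C/t}$
as $t\to0$. A general nonzero background initial value cannot be allowed
\cite{T00,TZ09}. The proof in \cite{T00} uses Carleman estimates and eliminates
one unknown inside $\om\cap\cO$. For disjoint regions this step is unavailable.
The approximate problem was nevertheless solved for the heat equation by Kavian
and de Teresa \cite{KT10}, after an example in \cite{MOT04}. For the exact
problem we know of neither an existence theorem nor a counterexample, so that
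our first question is the following one.

\begin{prob}\label{prob-ins}
Let $\om\cap\cO=\emptyset$. Can every source $\xi$ which decays fast enough as
$t\to0$ be insensitized?
\end{prob}

The same obstacle appears in the control of the cascade system
\begin{equation}\label{eq-cas}
\begin{cases}
\pa_tu+\cA_2u=\chi_\om h & \mbox{in }Q,\\
\pa_tv+\cA_1v=b(x)\,u & \mbox{in }Q,\\
(u,v)=(u_0,v_0) & \mbox{in }\Om\times\{0\},
\end{cases}
\end{equation}
where $\cA_1,\cA_2$ are of the form \eqref{eq-A} and $b\in L^\infty(\Om)$; see
the survey \cite{ABGT11}. Null controllability holds if $b$ is bounded away
from zero, with one sign, on an open part of $\om$ \cite{GT10}. If $b=0$ in
$\om$, it is known for a common self-adjoint operator and nonnegative coupling
in one dimension (Rosier and de Teresa \cite{RT11}). In higher dimensions it is
known when both the control region and the coupling region satisfy the
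geometric control condition of the wave equation (Alabau-Boussouira and
L\'eautaud \cite{AL13}, Alabau-Boussouira \cite{A14}). For couplings of variable
sign, Ammar Khodja et al.\ \cite{ABGT16} found that a positive minimal time may
appear in one dimension, and the moment method has been extended to cylinders
\cite{ABGMT24}. Thus the multidimensional results known to us need either a
condition on all rays or separation of variables.

\begin{prob}\label{prob-cas}
Let $d\ge2$, let $\Om$ be a general domain and let $\om$ be an arbitrarily
small open set in which $b=0$. Can \eqref{eq-cas} be null controllable in every
time, for instance when $b=\chi_\cO$?
\end{prob}

We show that the answer to Problem \ref{prob-ins} depends on the shape of
$\cO$. It is negative in general, already for the heat equation and two
concentric balls (Theorem \ref{thm-neg}). It is affirmative, and so is the
answer to Problem \ref{prob-cas}, as soon as $\cO$ has one analytic edge which
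can be reached from $\om$ (Theorem \ref{thm-con}). This hypothesis is local and
does not involve rays. It holds for polyhedra and for a dense family of smooth
regions (Corollary \ref{cor-ex}).

Our first ingredient parallels an idea which Jiang, Li, Liu and Yamamoto \cite{JLLY17}
used for time-fractional diffusion-advection equations. Having no eigenfunction
expansion, they exploited the analyticity in time and substituted
$\eta=s^\alpha$ in the Laplace transform, thereby exchanging their equation for
one whose unique continuation is known. We use the substitution
$\eta=\pm\mu^2$, in a form which is local in time. It applies to both equations
of a coupled system at once, even if they run in opposite time directions, and
it makes the observed equation elliptic. For a single parabolic equation, the
passage to an elliptic one is classical \cite{Li90,LR95}.

The second ingredient is borrowed from scattering theory, where corners are
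known to scatter every incident wave (Bl\aa sten, P\"aiv\"arinta and Sylvester
\cite{BPS14}). Our argument is closest to the Taylor expansion method of
Elschner and Hu \cite{EH18} and of Li, Hu and Yang \cite{LHY18}. For control
purposes we need more than uniqueness: we need an almost H\"older estimate which
does not depend on the order of vanishing of the solution at the edge. This
estimate is then iterated in time in the spirit of \cite{LR95}.

Section \ref{sec-pre} collects the classical tools and states the results.
The positive results are proved in Section \ref{sec-proof} and the negative ones
in Section \ref{sec-neg}. Section \ref{sec-rem} lists what remains open, and
Appendix \ref{sec-app} contains the proof of the estimate at the edge.

\section{Preliminaries and Main Results}\label{sec-pre}

We write $\|\cdot\|$ and $(\,\cdot\,,\,\cdot\,)$ for the norm and the inner
product of $L^2(\Om)$, and $B_r(x_0)$ for an open ball. We fix $T_0$ and assume
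$T\le T_0$. In Sections \ref{sec-pre} and \ref{sec-proof}, constants may depend
on $T_0$, the sets and the coefficients, but not on $T$ or on the solutions. Put
\[
\vp(t):=t^{-1}\log^2(\e+t^{-1}).
\]
The adjoint of an operator of the form \eqref{eq-A} is again of this form, with
the same matrix $a$. We use two groups of known facts.

\begin{lem}\label{lem-par}
{\rm(a)} The semigroup $\e^{-t\cA}$ is holomorphic in $|\arg t|<\pi/2$ and is
bounded on bounded subsets of $|\arg t|\le\pi/6$. There is $\kappa\ge0$ such
that $\|\e^{-t\cA}\|\le\e^{\kappa t}$ for $t\ge0$.

{\rm(b)} Let $U\subset\Om$ be nonempty and open. If $0<\tau\le T_0$ and
$\pa_tu+\cA u=f$ in $\Om\times(t,t+\tau)$, then
\[
\|u(t+\tau)\|\le\e^{C/\tau}\left(\|u\|_{L^2(U\times(t,t+\tau))}
+\|f\|_{L^2(\Om\times(t,t+\tau))}\right).
\]
\end{lem}

For (a) see \cite{P83}. Part (b) is the observability inequality of Fursikov
and Imanuvilov \cite{FI96}; see \cite{FG06} for the dependence on $\tau$.

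In the next lemma, $E:=-\pa_s^2+\cA$ acts on functions of
$(s,x)\in\R\times\Om$. A function \emph{vanishes to second order} on a set if it
vanishes there together with its gradient.

\begin{lem}\label{lem-ell}
{\rm(a)} Let $U\subset\R\times\Om$ be bounded, open and connected, let
$V\subset U$ be nonempty and open, and let $V'\Subset U$. There are $C>0$ and
$\theta\in(0,1)$ such that $Eu=0$ in $U$ implies
\[
\|u\|_{L^2(V')}\le C\|u\|_{L^2(V)}^\theta\|u\|_{L^2(U)}^{1-\theta}.
\]
Assume further that the coefficients of $\cA$ are analytic near $x_0\in\Om$.

{\rm(b)} For each real neighborhood $V$ of $(0,x_0)$ there are a complex
neighborhood $\cU$ and $C>0$ such that every solution of $Eu=0$ in $V$ extends
holomorphically to $\cU$, with $\sup_\cU|u|\le C\|u\|_{L^2(V)}$.

{\rm(c)} Let $F\ni x_0$ be an analytic hypersurface and $\cU$ a complex
neighborhood of $(0,x_0)$. There are a complex neighborhood $\cU'$ and $C>0$
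such that, for each bounded holomorphic $f$ on $\cU$, the equation $Ew=f$ has a
holomorphic solution on $\cU'$ which vanishes to second order on $\R\times F$
and satisfies $\sup_{\cU'}|w|\le C\sup_\cU|f|$.
\end{lem}

These are the propagation of smallness \cite{LL12,LR95}, the analytic regularity
of solutions of elliptic equations \cite[Chapter VII]{H63}, and the linear
Cauchy--Kovalevskaya theorem \cite[\S9.4]{H83}.

Next we describe the local geometry. Let $d\ge2$. We fix a point $x_0\in\Om$,
two hypersurfaces $F_1,F_2$ and a function $b_0$ subject to the following
conditions.
\begin{itemize}
\item[(H1)] In some analytic coordinates centered at $x_0$, we have
$F_1=\{x_2=0\}$ and $F_2=\{x_2=x_1^k\}$ for an integer $k\ge1$.
\item[(H2)] The function $b_0$ and the coefficients of $\cA_1,\cA_2$ are
analytic near $x_0$, and $b_0(x_0)\ne0$. The principal matrices of $\cA_1$ and
$\cA_2$ are proportional at $x_0$.
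\end{itemize}
The case $k=1$ is a transversal intersection, and $k\ge2$ is a tangential one.

\begin{defi}\label{def-edge}
We say that $b\in L^\infty(\Om)$ has an accessible edge at scale $r$ if there
are disjoint connected open sets $G\subset\Om$ and $W\subset B_r(x_0)$ with the
following properties.
\begin{itemize}
\item[{\rm(i)}] $G\cap\om\ne\emptyset$, $b=0$ in $G$, and $b=b_0$ in $W$.
\item[{\rm(ii)}] For $j=1,2$, there is a connected open set
$U_j\subset B_r(x_0)$ which $F_j$ divides into two nonempty parts
$U_j^-\subset G$ and $U_j^+\subset W$.
\end{itemize}
\end{defi}

\begin{rem}
Let $b=\chi_\cO$ and $b_0=1$. If two analytic faces of $\pa\cO$ meet along an
edge, and the outer side is connected to $\om$ in
$\Om\setminus\overline\cO$, then the definition is satisfied at every small
scale. But $x_0$ need not lie on $\pa\cO$. At a given scale $r$, the property
survives if the edge is rounded off at a much smaller scale. Nothing is assumed
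about the values of $b$ outside $G\cup W$.
\end{rem}

Both problems of the introduction lead by duality to the system
\begin{equation}\label{eq-adj}
\begin{cases}
\pa_tp+\cA_1p=0 & \mbox{in }Q,\\
\si\,\pa_tz+\cA_2z=b\,p & \mbox{in }Q,
\end{cases}\qquad p(0)=p_0\in L^2(\Om),
\end{equation}
where either $\si=-1$ and $z(T)=0$, or $\si=1$ and $z(0)=z_0\in L^2(\Om)$ is
arbitrary. Our main estimate recovers $p$ from $z$, although the two are not
coupled in $\om$.

\begin{thm}\label{thm-obs}
Assume {\rm(H1)} and {\rm(H2)}. There is $r_0>0$, depending only on $\Om$,
$x_0$, $F_1$, $F_2$, $b_0$, $\cA_1$ and $\cA_2$, with the following property. If
$b$ has an accessible edge at scale $r_0$, then there is $C>0$ such that, for
both signs $\si$, all solutions of \eqref{eq-adj} satisfy
\begin{equation}\label{eq-obs}
\|p(t)\|\le\e^{C\vp(t)}\|z\|_{L^2(\om\times(0,T))},\qquad0<t\le T.
\end{equation}
\end{thm}

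We decrease $r_0$ so that it also serves for the operators obtained by taking
adjoints. Then Problems \ref{prob-ins} and \ref{prob-cas} have the following
affirmative answers.

\begin{thm}\label{thm-con}
{\rm(a)} Assume {\rm(H1)} and {\rm(H2)} with $\cA_1=\cA_2=\cA$ and $b_0=1$, and
let $\chi_\cO$ have an accessible edge at scale $r_0$. There is $K>0$ such that
every $\xi$ with $\e^{K\vp}\xi\in L^2(Q)$ is insensitized by a control $h$ with
\[
\|h\|_{L^2(\om\times(0,T))}\le C\|\e^{K\vp}\xi\|_{L^2(Q)}.
\]

{\rm(b)} Assume {\rm(H1)} and {\rm(H2)}, and let $b$ have an accessible edge at
scale $r_0$. For all $u_0,v_0\in L^2(\Om)$ there is a control $h$ such that the
solution of \eqref{eq-cas} satisfies $u(T)=v(T)=0$, and
\[
\|h\|_{L^2(\om\times(0,T))}\le\e^{C\vp(T)}(\|u_0\|+\|v_0\|).
\]
\end{thm}

By a polyhedron we mean a bounded Lipschitz open set whose boundary lies in
finitely many hyperplanes.

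\begin{cor}\label{cor-ex}
Let $d\ge2$, $\cA=\cA_1=-\Delta$, $\cA_2=-\nu\Delta$ with $\nu>0$, and
$b=\chi_\cO$. Let $\om\subset\Om$ be any nonempty open set. Among the nonempty
open sets $\cO\Subset\Om$ disjoint from $\om$, both conclusions of Theorem
\ref{thm-con} hold for every polyhedron. Moreover, each smooth such set is a
$C^\infty$ limit of smooth sets for which both conclusions hold.
\end{cor}

The last theorem shows that a hypothesis on the shape of $\cO$ cannot be
avoided, even if the control acts on the whole complement of $\overline\cO$.

\begin{thm}\label{thm-neg}
Let $d\ge1$, $\Om=B_1(0)$, $\cO=B_\rho(0)$ and
$\om=\Om\setminus\overline\cO$.

{\rm(a)} Let $\cA=-\Delta$. For all $\rho$ in a dense $G_\delta$ subset of
$(0,1)$ and all $T>0$, there is $\xi\in C^\infty(\overline Q)$, vanishing near
$t=0$ and $t=T$, which no control insensitizes.

{\rm(b)} Let $\cA_1=-\Delta$, $\cA_2=-\nu\Delta$ with $0<\nu\ne1$, and
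$b=\chi_\cO$. For all $\rho$ in a dense $G_\delta$ subset of $(0,1)$, system
\eqref{eq-cas} is not null controllable in any time.
\end{thm}

\section{Proofs of Theorems \ref{thm-obs} and \ref{thm-con}}\label{sec-proof}

We begin with the change of the spectral parameter. For a Hilbert space valued
function $f$ which is holomorphic near $t_0$, put
\[
\cT f(s):=\sum_{n=0}^\infty(-\si)^nf^{(n)}(t_0)\frac{s^{2n}}{(2n)!}.
\]
This sends $\e^{\eta(t-t_0)}$ to $\cosh(\mu s)$, where $\eta=-\si\mu^2$.

\begin{lem}\label{lem-T}
If $f$ is holomorphic and bounded by $M$ in $|t-t_0|<\tau$, then $\cT f$ is
entire and bounded by $M\e^{|s|^2/\tau}$. Moreover, $\cT f(0)=f(t_0)$ and
$\pa_s^2\cT f=-\si\cT(f')$.
\end{lem}

\begin{proof}
The bound follows from Cauchy's inequalities and $n!/(2n)!\le1/n!$. The
identities follow from the series.
\end{proof}

Accordingly, we introduce the operators
\[
E_1:=-\si\pa_s^2+\cA_1,\qquad E_2:=-\pa_s^2+\cA_2,\qquad
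\cL:=E_1\circ b_0^{-1}\circ E_2,
\]
the last one being defined near $(0,x_0)$. The next lemma is a stability
estimate for a Goursat problem. It is proved in Appendix \ref{sec-app}.

\begin{lem}\label{lem-G}
Assume {\rm(H1)} and {\rm(H2)}, and let $\cU$ be a complex neighborhood of
$(0,x_0)$. There are a real neighborhood $\cN$ of $(0,x_0)$ and $C>0$ with the
following property. Let $w,v$ be holomorphic in $\cU$ with $|w|\le1$,
$|v|\le\delta$ and $\cL w=0$. Suppose that $w$ vanishes to second order on
$\R\times F_1$, and that $w-v$ does so on $\R\times F_2$. Then
\[
\|w\|_{C^2(\cN)}\le C\left(N^{CN}\delta+2^{-N}\right)
\qquad\mbox{for every integer }N\ge2.
\]
\end{lem}

\begin{proof}[Proof of Theorem $\ref{thm-obs}$]
First we choose $r_0$. Apply Lemma \ref{lem-ell}(b) to $-\pa_s^2+\cA_1$ and
$V=(-1,1)\times\Om$. Shrink the resulting neighborhood to a polydisc $\cU_0$
centered at $(0,x_0)$, on which $b_0$ is holomorphic, bounded and bounded away
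from zero. Applied to $E_2$, $\cU_0$ and $F_1,F_2$, Lemma \ref{lem-ell}(c)
gives a common neighborhood $\cU_1\subset\cU_0$. We take $r_0\le1$ such that
$B_{r_0}(x_0)\subset\Om$ and
\[
J\times B_{r_0}(x_0)\subset\cU_1,\qquad J:=(-r_0,r_0).
\]

Let $\ve$ be any positive number with
$\|z\|_{L^2(\om\times(0,T))}\le\ve$. In Steps 1--3 we fix $t_*\ge0$ and
$\tau>0$ with $t_*+10\tau\le T$, and we assume
\[
m:=\|p(t_*)\|\ge\ve.
\]
We call a quantity \emph{bounded} if it is at most $\e^{C/\tau}m$, and
\emph{small} if it is at most $\e^{C/\tau}m\,(\ve/m)^\theta$. Here $C>0$ and
$\theta\in(0,1]$ may change from line to line, but they do not depend on
$t_*,\tau,\ve$ or the solution. Since $\tau\le T_0$, the factor $\e^{C/\tau}$
absorbs constants and powers of $1/\tau$. A weighted geometric mean of a small
quantity and a bounded one is small.\medskip

{\bf Step 1}\ \ {\it Passage to an elliptic equation.}
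Let $t_1:=t_*+\tau$ and $t_0\in[t_*+5\tau,t_*+6\tau]$. The disc
$D:=\{|t-t_0|\le2\tau\}$ lies in both sectors $|\arg(t-t_1)|\le\pi/6$ and
$|\arg(T-t)|\le\pi/6$. By Lemma \ref{lem-par}(a),
$p(t)=\e^{-(t-t_*)\cA_1}p(t_*)$ is holomorphic and $\|p(t)\|\le Cm$ on the
convex hull of $D$, $t_1$ and $T$. We have
\begin{align*}
z(t) & =\int_t^T\e^{-(r-t)\cA_2}\,b\,p(r)\rd r & & \mbox{if }\si=-1,\\
z(t) & =\e^{-(t-t_1)\cA_2}z(t_1)+\int_{t_1}^t\e^{-(t-r)\cA_2}\,b\,p(r)\rd r
& & \mbox{if }\si=1.
\end{align*}
Integrating along straight segments, these formulas extend $z$ holomorphically
to $D$. For $\si=1$, Lemma \ref{lem-par}(b) gives
$\|z(t_1)\|\le\e^{C/\tau}(\ve+m)$. Thus $\sup_D\|z\|$ is bounded in both cases.
Since $\cA_1,\cA_2$ are closed, \eqref{eq-adj} persists in the interior of $D$,
where $p$ and $z$ are holomorphic with values in $H^2(\Om)$.

The $L^2(\om)$-valued function $\int_{t_0}^tz(r)|_\om\rd r$ is bounded on $D$
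and is at most $C\ve$ on the real diameter. By the two-constants theorem in the
two half-discs, it is small for $|t-t_0|\le3\tau/2$. By Cauchy's inequality,
$\|z(t)\|_{L^2(\om)}$ is then small for $|t-t_0|\le\tau$.

Now set $P:=\cT p$ and $Z:=\cT z$. Lemma \ref{lem-T} yields
\begin{equation}\label{eq-PZ}
E_1P=0,\qquad E_2Z=bP\quad\mbox{in }\R\times\Om,\qquad P(0,\cdot\,)=p(t_0).
\end{equation}
For complex $|s|\le1$, the norms $\|P(s)\|$ and $\|Z(s)\|$ are bounded, and
$\|Z(s)\|_{L^2(\om)}$ is small.

The elliptic equation $(-\pa_s^2+\cA_1)H=0$ is solved by $H(s,x)=P(s,x)$ if
$\si=1$, and by $H(s,x)=P(\mathrm is,x)$ if $\si=-1$. Hence $H$ extends
holomorphically to $\cU_0$. Since $P$ is entire in $s$, the identity theorem
shows that $P$ itself extends holomorphically to $\cU_0$, and $\sup_{\cU_0}|P|$
is bounded.\medskip

{\bf Step 2}\ \ {\it Continuation around the edge.}
For $j=1,2$, let $w_j$ be the holomorphic solution of
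\[
E_2w_j=b_0P\quad\mbox{in }\cU_1
\]
which vanishes to second order on $\R\times F_j$. Then $\sup_{\cU_1}|w_j|$ is
bounded. With the sets of Definition \ref{def-edge}, put
\[
Z_j:=Z-\chi_Ww_j\qquad\mbox{in the connected open set }J\times(U_j\cup W).
\]
Clearly $E_2Z_j=0$ in $J\times W$. In $U_j$ we have $\chi_W=\chi_{U_j^+}$ and
$b=\chi_{U_j^+}b_0$ almost everywhere. Since the Cauchy data of $w_j$ on
$\R\times F_j$ vanish,
\[
E_2(\chi_{U_j^+}w_j)=\chi_{U_j^+}E_2w_j=bP\qquad\mbox{in }J\times U_j.
\]
Consequently, $E_2Z_j=0$ in all of $J\times(U_j\cup W)$.

We apply Lemma \ref{lem-ell}(a) three times, smallness being understood in
$L^2$. First, $E_2Z=0$ in $J\times G$, and $Z$ is small on
$J\times(G\cap\om)$. So $Z$ is small on a fixed ball in $J\times U_j^-$, where
it coincides with $Z_j$. Second, it follows that $Z_1$ and $Z_2$ are both small
on one fixed ball in $J\times W$. On this ball
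\[
v:=w_1-w_2=Z_2-Z_1.
\]
Third, $E_2v=0$ in the whole of $J\times B_{r_0}(x_0)$, so that $v$ is small on
a fixed ball centered at $(0,x_0)$. By Lemma \ref{lem-ell}(b), there is a fixed
complex neighborhood $\cU\subset\cU_1$ of $(0,x_0)$ such that $\sup_\cU|v|$ is
small.\medskip

{\bf Step 3}\ \ {\it Return to $p$.}
By \eqref{eq-PZ} we have $\cL w_1=E_1P=0$. Also, $w_1$ vanishes to second order
on $\R\times F_1$, and $w_1-v=w_2$ does so on $\R\times F_2$. We apply Lemma
\ref{lem-G} to $w_1$ and $v$, divided by $\e^{C/\tau}m$. Since
$p(t_0)=b_0^{-1}E_2w_1|_{s=0}$ near $x_0$, there is a fixed ball $B_*$ centered
at $x_0$ such that
\[
\sup_{B_*}|p(t_0)|\le\e^{C/\tau}m\left(N^{CN}\e^{-\theta L}+2^{-N}\right),
\qquad L:=\log\frac m\ve,\quad N\ge2.
\]
For large $L$ we choose $N=\lfloor c_0L/\log L\rfloor$, with $c_0$ so small
that $N^{CN}\le\e^{\theta L/2}$. The resulting bound holds for every
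$t_0\in[t_*+5\tau,t_*+6\tau]$. Hence Lemma \ref{lem-par}(b), with $U=B_*$,
gives constants $C_1,c_1>0$ and $L_0\ge\e$ such that
\begin{equation}\label{eq-step}
\|p(t_*+6\tau)\|\le\|p(t_*)\|
\exp\left(\frac{C_1}\tau-\frac{c_1L}{\log L}\right)\qquad\mbox{if }L\ge L_0.
\end{equation}

{\bf Step 4}\ \ {\it Iteration in time.}
With the constant $\kappa$ of $\cA_1$, the function
\[
I(t):=\log\left(\e^{-\kappa t}\|p(t)\|/\ve\right)
\]
is nonincreasing, $I(0)<\infty$, and $I(t_*)\le L$. Suppose that
$I(t_*)>2^j\ge L_0$ for an integer $j$. Then $L/\log L\ge2^j/j$. Taking
$\tau=\tau_j:=2C_1c_1^{-1}j\,2^{-j}$ in \eqref{eq-step}, we obtain
\[
I(t_*+6\tau_j)\le I(t_*)-\frac{c_12^j}{2j},
\]
provided that $t_*+10\tau_j\le T$. Thus at most $2j/c_1+1$ steps lower $I$ from
the level $2^{j+1}$ to the level $2^j$, and they take a time at most
$Cj^22^{-j}$.

Start at time $0$ and sum over $j\ge n$, where $2^n\ge L_0$. We find a constant
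$C_2$ such that $I\le2^n$ from the time $C_2n^22^{-n}$ on, whenever this time
does not exceed $T$. Here $C_2$ is taken large enough to leave the margin
$4\tau_j$ required by each step. Given $t\in(0,T]$, let $n$ be the least
integer with $2^n\ge L_0$ and $C_2n^22^{-n}\le t$. Then
$I(t)\le2^n\le C\vp(t)$. Letting $\ve$ decrease to
$\|z\|_{L^2(\om\times(0,T))}$ proves \eqref{eq-obs}.
\end{proof}

The control results now follow by duality.

\begin{proof}[Proof of Theorem $\ref{thm-con}$]
(a) Let $(p,z)$ solve \eqref{eq-adj} with $\si=-1$, $\cA_1=\cA$, $\cA_2=\cA^*$
and $b=\chi_\cO$. Let $y$ solve \eqref{eq-y} with $\gamma=0$. The derivative in
\eqref{eq-ins} equals $2\int_Q\chi_\cO\,y\,p$. Since $y(0)=z(T)=0$, integration
by parts shows that \eqref{eq-ins} is equivalent to
\begin{equation}\label{eq-dual}
\int_Q\xi z\rd x\rd t+\int_0^T\!\!\int_\om hz\rd x\rd t=0
\qquad\mbox{for all }p_0\in L^2(\Om).
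\end{equation}
The first formula for $z$ in Step 1 gives $\|z(t)\|\le C\|p(t)\|$. Let $K$ be
the constant in \eqref{eq-obs}. Then
\[
\left|\int_Q\xi z\rd x\rd t\right|
\le C\|\e^{K\vp}\xi\|_{L^2(Q)}\|z\|_{L^2(\om\times(0,T))}.
\]
Hence $z|_{\om\times(0,T)}\mapsto-\int_Q\xi z$ is a well-defined bounded
functional on a subspace of $L^2(\om\times(0,T))$. The Riesz theorem provides
the required $h$.

(b) Let $(p,z)$ solve \eqref{eq-adj} with $\si=1$ and with $\cA_j^*$ in place of
$\cA_j$. Then
\[
(u(T),z_0)+(v(T),p_0)=(u_0,z(T))+(v_0,p(T))
+\int_0^T\!\!\int_\om h(x,t)\,z(x,T-t)\rd x\rd t.
\]
By \eqref{eq-obs} and Lemma \ref{lem-par}(b) on $(T/2,T)$,
\[
\|p(T)\|+\|z(T)\|\le\e^{C\vp(T)}\|z\|_{L^2(\om\times(0,T))}.
\]
As in (a), we obtain $h$, with the stated bound, such that the right-hand side
of the identity vanishes for all $p_0,z_0$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor-ex}$]
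Let $G$ be a component of $\Om\setminus\overline\cO$ which meets $\om$. In both
cases, $\pa G\cap\Om$ is a nonempty union of components of $\pa\cO$.

Let $\cO$ be a polyhedron. Such a component is a compact hypersurface without
boundary, so it does not lie in one hyperplane. Hence it has a point $x_0$ near
which it consists of two flat faces with a dihedral angle different from $\pi$.
Definition \ref{def-edge} holds there with $k=1$ at every small scale.

Let $\cO$ be smooth and fix $l\ge1$. Near a point $x_0=0$ of $\pa G\cap\Om$,
write $\pa\cO$ as a graph $x_2=g(x')$, where $x'$ denotes the other variables.
A cut-off at a small scale replaces $g$ near $0$ by its Taylor polynomial $g_0$
of degree $l$, with an arbitrarily small error in $C^l$. For $\eta>0$, the
hypersurfaces
\[
F_1=\{x_2=g_0(x')\},\qquad F_2=\{x_2=g_0(x')+\eta\,x_1^{l+1}\}
\]
satisfy (H1) with $k=l+1$. Add to the graph the function
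$\eta\,\zeta(x')H(x_1/\eta')\,x_1^{l+1}$. Here $\zeta$ is a fixed cut-off equal
to $1$ near $0$, and $H$ is smooth, with $H=0$ on $(-\infty,1]$ and $H=1$ on
$[2,\infty)$. The $C^l$ norm of this function is $O(\eta)$, uniformly in
$\eta'\in(0,1)$. We fix a small $\eta$, which determines $r_0$, and then take
$\eta'$ small. The new smooth boundary contains pieces of both $F_1$ and $F_2$
well inside $B_{r_0}(0)$. Thus Definition \ref{def-edge} holds, with $W$ the
part of the new region in a small cylinder about $0$. Since $l$ is arbitrary,
the claim follows.
\end{proof}

\section{Counterexamples in Concentric Balls}\label{sec-neg}

For a sphere, the source $\chi_\cO p$ can be invisible from outside. We choose
the radius so that this almost happens for infinitely many eigenfunctions. The
role of the arithmetic of the radius is analogous to that of the endpoints of
the coupling region in \cite{ABGT16}.

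\begin{proof}[Proof of Theorem $\ref{thm-neg}$]
We treat both parts together, taking $(\si,\nu)=(-1,1)$ in (a) and $\si=1$ in
(b). Let $A$ be the Dirichlet realization of $-\Delta$. Its normalized radial
eigenfunctions $e_n$ are multiples of $r^{1-d/2}J_{d/2-1}(j_nr)$, with
eigenvalues $\la_n=j_n^2\to\infty$. By the asymptotics of Bessel functions, the
$e_n$ are uniformly bounded on each compact interval $I\subset(0,1)$, they have
$j_n|I|/\pi+O(1)$ zeros in $I$, and $\|e_n\|_{L^2(B_\rho(0))}^2\to\rho$.

Let $g_n$ be the smooth radial solution of $-\nu\Delta g_n=\si\la_ng_n$ with
$g_n(0)=1$. In case (a) it has no zeros, and in case (b) it has
$\nu^{-1/2}j_n|I|/\pi+O(1)$ zeros in $I$. Let $S_n$ be the zero set in $(0,1)$
of the Wronskian $e_ng_n'-e_n'g_n$. If $S_n\cap I=\emptyset$, the zeros of $e_n$
and $g_n$ interlace in $I$, so their numbers differ by at most one. This is
impossible for large $n$. Hence every interval meets $S_n$ for all large $n$,
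and by Baire's theorem
\[
\cR:=(0,1)\cap\bigcap_{l\ge1}\,\bigcup_{n\ge l}\,\bigcup_{r\in S_n}
\left(r,\,r+\e^{-\la_n^2}\right)
\]
is a dense $G_\delta$ set.

Fix $\rho\in\cR$. From now on, $n$ runs through an infinite set of indices for
which there is $r_n\in S_n$ with $0<\rho-r_n<\e^{-\la_n^2}$. At $r_n$, the
Cauchy data of $e_n$ are those of $c_ng_n$ for some constant $c_n$. Therefore
\[
\zeta_n:=\frac{e_n-c_ng_n}{(\nu-\si)\la_n}\,\chi_{B_{r_n}(0)}
\]
belongs to $H_0^2(\Om)$, vanishes in $\om$, and satisfies
\begin{equation}\label{eq-zeta}
(\nu A-\si\la_n)\zeta_n=\chi_{B_{r_n}(0)}e_n.
\end{equation}
Take $p_n(t)=\e^{-\la_nt}e_n$ in \eqref{eq-adj}. Replacing $\chi_{B_{r_n}(0)}$
by $\chi_\cO$ changes the source by $O(\e^{-\la_n^2/2})$ in $L^2(Q)$, and so it
changes the solution by the same order.

In case (b), the solution with $z_n(0)=\zeta_n$ is thus
$\e^{-\la_nt}\zeta_n+O(\e^{-\la_n^2/2})$. Hence
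$\|z_n\|_{L^2(\om\times(0,T))}=O(\e^{-\la_n^2/2})$, whereas
$\|p_n(T)\|=\e^{-\la_nT}$. Null controllability would imply
$\|p(T)\|\le C\|z\|_{L^2(\om\times(0,T))}$, so it fails.

In case (a), equation \eqref{eq-zeta} gives $\|\zeta_n\|\le C$ and
\begin{equation}\label{eq-low}
(\zeta_n,e_n)=\frac1{2\la_n}\|e_n\|_{L^2(B_{r_n}(0))}^2\ge\frac c{\la_n}
\end{equation}
for large $n$, with $c>0$. The solution with $z_n(T)=0$ is
\[
z_n(t)=\e^{-\la_nt}\zeta_n-\e^{-\la_nT}\e^{-(T-t)A}\zeta_n+O(\e^{-\la_n^2/2})
=\e^{-\la_nt}\zeta_n+O(\e^{-\la_nT})
\]
in $L^2(Q)$. In particular $\|z_n\|_{L^2(\om\times(0,T))}=O(\e^{-\la_nT})$. Fix
a nonzero $\psi\ge0$ in $C_0^\infty(0,T/2)$. For $f\in L^2(\Om)$, consider the
smooth source $\xi_f:=\psi(t)\,\e^{-\sqrt A}f$. If it can be insensitized, then
\eqref{eq-dual} shows that the sequence
\[
\Lambda_n(f):=\e^{\la_nT}\left(\int_0^T\psi(t)\,\e^{-\la_nt}\rd t\right)
\left(\e^{-\sqrt A}f,\zeta_n\right)
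\]
is bounded. But \eqref{eq-low} gives
$\Lambda_n(e_n)\ge c'\la_n^{-1}\e^{\la_nT/2-\sqrt{\la_n}}\to\infty$. By the
uniform boundedness principle, $\Lambda_n(f)$ is unbounded for some $f$. The
corresponding $\xi_f$ cannot be insensitized.
\end{proof}

\section{Concluding Remarks}\label{sec-rem}

Theorems \ref{thm-con} and \ref{thm-neg} show that, for disjoint regions, the
existence of insensitizing controls is governed by the shape of $\cO$ and not
by geometric optics. A cube can be insensitized from any small open set, while
some balls cannot be insensitized from their entire complement. For $d=1$, the
counterexample even satisfies the geometric control condition for both regions.

We have not characterized all admissible regions. Our positive result uses
analyticity of the two faces, and it says nothing about an individual region
with analytic boundary. Likewise, Theorem \ref{thm-neg}(b) needs $\nu\ne1$. We
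do not know whether \eqref{eq-cas} with $\cA_1=\cA_2=-\Delta$ is null
controllable for every $\om$ and every nonzero $b\ge0$.

Finally, our weight $\vp$ exceeds the weight $1/t$ of the case
$\om\cap\cO\ne\emptyset$ by a squared logarithm. This loss comes from the factor
$N^{CN}$ in Lemma \ref{lem-G}, and we do not know whether it is necessary.

\appendix
\section{Proof of Lemma \ref{lem-G}}\label{sec-app}

We use the coordinates of (H1) and write $y:=(x_3,\ldots,x_d,s)$. We give $x_1$
the weight $2$, $x_2$ the weight $2k$, and each $y_i$ the weight $1$. Both
$\R\times F_1$ and $\R\times F_2$ are invariant under the associated dilations.
So if a holomorphic function $f$ vanishes to second order on one of them, the
same is true of its homogeneous part $f^{(j)}$ of weight $j$.

Decompose $\cL=\sum_{i\ge0}\cL_i$, where $\cL_i$ maps weight $j$ to weight
$j-8k+i$. If $k\ge2$, the only derivative of order at most four which lowers the
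weight by $8k$ is $\pa_2^4$. Hence $\cL_0$ is a nonzero multiple of $\pa_2^4$.
If $k=1$, then (H2) shows that $\cL_0$ is a nonzero multiple of
$q(\pa_1,\pa_2)^2$ for a positive definite quadratic form $q$. In this case we
change $(x_1,x_2)$ linearly so that $q(\pa_1,\pa_2)$ is the planar Laplacian
$\Delta'$, $F_1$ is still $\{x_2=0\}$, and $F_2$ makes an angle
$\beta\in(0,\pi)$ with $F_1$.

Let $\Sigma\subset\R^2$ be the square $[-1,1]^2$ if $k\ge2$, and the closed unit
disc if $k=1$. For a polynomial $f=\sum_\alpha f_\alpha(x_1,x_2)\,y^\alpha$ put
\[
[f]:=\sum_\alpha\sup_\Sigma|f_\alpha|.
\]
This norm is submultiplicative. By Markov's inequality on $\Sigma$ \cite{W74},
each first derivative of a homogeneous polynomial $f$ of weight $j$ has norm at
most $Cj^2[f]$. By Cauchy's inequalities,
$[f^{(j)}]\le C^{j+1}\sup_\cU|f|$ for $f$ holomorphic in $\cU$. Since the
coefficients of $\cL$ are analytic, it follows that
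\begin{equation}\label{eq-Li}
[\cL_if]\le C^{i+1}(j+1)^8[f]\qquad\mbox{for $f$ homogeneous of weight }j.
\end{equation}

\begin{lem}\label{lem-poly}
Let $f,g$ be homogeneous polynomials of weight $j\ge1$. If $f$ vanishes to
second order on $\R\times F_1$, and $f-g$ does so on $\R\times F_2$, then
\[
[f]\le Cj^C\left([\cL_0f]+[g]\right).
\]
\end{lem}

\begin{proof}
The operator $\cL_0$ does not act on $y$, and the hypotheses pass to each
coefficient of $y^\alpha$. So we may assume that $f$ and $g$ depend only on
$(x_1,x_2)$, with weight at most $j$.\medskip

{\bf Case 1}\ \ $k\ge2$. Fix $x_1$ with $1/(2j^2)\le|x_1|\le1$, and put
$h=x_1^k$. Let $\Pi$ be the cubic polynomial in $x_2$ having the same values and
first derivatives as $f(x_1,\cdot\,)$ at $0$ and $h$. These data are
$0$, $0$, $g(x_1,h)$ and $\pa_2g(x_1,h)$. Hence, on $[-1,1]$,
\[
|\Pi|\le C|h|^{-3}j^2[g]\le Cj^{6k+2}[g],\qquad
|f(x_1,\cdot\,)-\Pi|\le C[\pa_2^4f],
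\]
where the second bound is the error estimate of Hermite interpolation. By
Markov's inequality, $|\pa_1f|\le j^2[f]$ on $\Sigma$. So $[f]$ is at most twice
the supremum of $|f|$ over the part of $\Sigma$ where $|x_1|\ge1/(2j^2)$. The
claim follows.\medskip

{\bf Case 2}\ \ $k=1$. Now $f$ is homogeneous of some degree $n\le j$ and is
divisible by $x_2^2$. If $n\le2$, then $f$ is a multiple of $x_2^2$, which is
determined by its value $g$ on $F_2$. Let $n\ge3$ and $l:=n-2$. In polar
coordinates $f=r^n\Theta(\phi)$, and
\[
(\pa_\phi^2+n^2)(\pa_\phi^2+l^2)\Theta=\Phi:=(\Delta')^2f|_{r=1},
\qquad\Theta(0)=\Theta'(0)=0.
\]
Moreover, $|\Theta(\beta)|+|\Theta'(\beta)|\le Cn[g]$ by Bernstein's inequality.
The particular solution
\[
\Theta_0:=\frac{\sin n\phi}n*\frac{\sin l\phi}l*\Phi,
\]
with convolutions taken from $0$, has zero Cauchy data at $0$ and satisfies
$|\Theta_0|+|\Theta_0'|\le C\sup|\Phi|$ on $[0,2\pi]$. Therefore
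$\Theta-\Theta_0=c_1Y_1+c_2Y_2$ with
\[
Y_1=\cos l\phi-\cos n\phi,\qquad
Y_2=\frac{\sin l\phi}l-\frac{\sin n\phi}n.
\]
The values of $\Theta$ and $\Theta'$ at $\beta$ give a linear system for
$c_1,c_2$, whose matrix has entries $O(n)$. Its determinant, familiar from the
theory of clamped plates, is
\begin{align*}
(Y_1Y_2'-Y_1'Y_2)(\beta)
& =2-2\cos2\beta-\frac4{nl}\sin n\beta\,\sin l\beta\\
& =\frac4{n(n-2)}\left((n-1)^2\sin^2\beta-\sin^2((n-1)\beta)\right).
\end{align*}
This is positive, because $|\sin((n-1)\beta)|<(n-1)\sin\beta$ for $n\ge3$, and
it tends to $4\sin^2\beta$ as $n\to\infty$. So it is bounded below uniformly in
$n$. Hence $|c_1|+|c_2|\le Cn^2(\sup|\Phi|+[g])$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem-G}$]
We have $w^{(0)}=0$, and the equation $\cL w=0$ gives
\[
\cL_0w^{(j)}=-\sum_{i=1}^j\cL_iw^{(j-i)}.
\]
Apply Lemma \ref{lem-poly} with $f=w^{(j)}$ and $g=v^{(j)}$, and use
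\eqref{eq-Li}. We obtain a constant $C_0\ge2$ such that, for $N\ge2$ and
$1\le j\le N$,
\[
[w^{(j)}]\le N^{C_0}\left(\sum_{i=1}^jC_0^i\,[w^{(j-i)}]+C_0^j\,\delta\right).
\]
Put $\Lambda:=4C_0N^{C_0}$. Since
$N^{C_0}\sum_{i\ge1}(C_0/\Lambda)^i\le1/2$ and
$N^{C_0}C_0^j\le\Lambda^j/2$, induction yields
\[
[w^{(j)}]\le\Lambda^j\delta\le N^{CN}\delta,\qquad j\le N.
\]
For $j>N$ we use Cauchy's bound $[w^{(j)}]\le C^{j+1}$ instead.

For $\varrho\in(0,1)$, let $\cN$ be the interior of the set of real points
$(\varrho^2x_1,\varrho^{2k}x_2,\varrho y)$ with $(x_1,x_2)\in\Sigma$ and
$|y_i|\le1$. By homogeneity and Markov's inequality,
\[
\|w^{(j)}\|_{C^2(\cN)}\le Cj^4\varrho^{j-4k}\,[w^{(j)}].
\]
Fix $\varrho$ so small that the Taylor series of $w$ converges on $\cN$ and the
terms with $j>N$ are at most $C2^{-j}$. Summing over $j$ completes the proof.
\end{proof}

\end{document}
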